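\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\A}{\mathfrak A}
\newcommand{\LL}{\mathcal L}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Automorphic Lie Algebras with anti-holomorphic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
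\maketitle

\begin{abstract}
Reality conditions on a Lax pair add anti-holomorphic transformations to its reduction group, and the resulting Automorphic Lie Algebra is a real Lie algebra. We extend the normal form theorem of Knibbeler, Lombardo and Sanders from dihedral groups to all finite groups of holomorphic and anti-holomorphic transformations, with any simple base Lie algebra and any action on it. Over the reals a Serre normal form need not exist, and we give a necessary and sufficient condition for it when the automorphic functions form a principal ideal domain. On the Riemann sphere we classify all these algebras, with or without a normal form, by finite-dimensional data attached to the mirrors and the exceptional orbits. The classification holds in every genus for algebras that are indefinite at a pole, and fails on the torus without this condition. For $\mf{sl}_2$ we obtain explicit invariants and structure constants.
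\end{abstract}

\section{Introduction}

Mikhailov's reduction group \cite{Mik} is a symmetry of a Lax pair which acts both on the spectral parameter and on the matrices. The symmetric matrices form an Automorphic Lie Algebra \cite{LM}. The classification of these algebras has concentrated on groups of holomorphic transformations. Yet a reality condition on the fields, such as the one that separates the focusing from the defocusing nonlinear Schr\"odinger equation, is an anti-holomorphic symmetry. The following definition allows for both kinds.

\begin{definition}[Automorphic Lie Algebras]\label{def:alia}
Let a finite group $G$ act faithfully on a compact connected Riemann surface $\Sigma$ by holomorphic or anti-holomorphic maps, and let $G^+$ be the subgroup of holomorphic ones. Let $\rho$ be an action of $G$ on a complex simple Lie algebra $\g$ by automorphisms which are linear on $G^+$ and antilinear outside $G^+$. For a nonempty finite $G$-stable set $\Gamma\subset\Sigma$ put
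\[
\A=\{f:\Sigma\to\g \text{ meromorphic}\mid f \text{ has no poles outside }\Gamma,\ f(gp)=\rho(g)f(p)\ \ \forall g\in G\}.
\]
This is a Lie algebra over the ring $R$ of \emph{automorphic functions}, defined in the same way with $\g$ replaced by $\CC$, on which $G/G^+$ acts by complex conjugation.
\end{definition}

An anti-holomorphic $s\in G$ with a fixed point is a \emph{reflection}, and its fixed curves are \emph{mirrors}. It is an involution, so $\rho(s)$ is the conjugation of a real form of $\g$.

Following Lombardo and Sanders \cite{LS}, Knibbeler, Lombardo and Sanders \cite{KLS} treated $G=\DD_N$ and $\g=\mf{sl}_2(\CC)$ on the sphere. For every orbit of poles they found a basis over $R$ with
\begin{equation}\label{eq:serre2}
[e_0,e_\pm]=\pm2e_\pm,\qquad [e_+,e_-]=fe_0,
\end{equation}
where $f$ vanishes on the exceptional orbits other than $\Gamma$; see also \cite{BM}. Irreducible actions on $\mf{sl}_n$ followed in \cite{KLS2}, the role of Cartan subalgebras was studied in \cite{KLS3}, and the local structure in \cite{DKL}. The most general normal form in this literature is due to Knibbeler \cite{Kn}. It covers every simple $\g$, for holomorphic actions that factor through $\mathrm{SL}_2(\CC)$. Over the reals much less is known. Heintze and Gro\ss{} \cite{HG} classify real forms of loop algebras, where there are no exceptional orbits outside the poles, and Lombardo and Oelen \cite{LO} consider an $\mf{sl}_2(\RR)$ example on a torus. Real principal bundles on complete curves are studied in \cite{BGH,CY}.

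Our method is to view $\A$ as the space of sections of a bundle of Lie algebras on the quotient curve. Normal forms come from equivariant families of parabolic subalgebras, as in Harder's work \cite{Har}, and Scheiderer's Hasse principle \cite{Sch} decides when such families exist. Over the reals there may be none. To classify the algebras in general we first build a smooth isomorphism and then deform the holomorphic structure, in the picture of Atiyah and Bott \cite{AB}. The main result is as follows.

\medskip
\emph{(1) Suppose $R$ is a principal ideal domain. Then $\A$ has a Serre normal form if and only if $G$ acts trivially on the Dynkin diagram and every reflection acts by the conjugation of a split real form. The structure constants are then given by formula (\ref{eq:nf}) in terms of the stabilisers alone (Theorem \ref{thm:nf}).}

\smallskip
\emph{(2) Suppose that $\Sigma$ is the Riemann sphere, or that $\A$ is indefinite (Definition \ref{def:definite}). Then $\A$ is isomorphic to another Automorphic Lie Algebra, with any reduction group, if and only if their quotient curves can be identified so that the two admit a matching (Theorem \ref{thm:iso}). A matching is one of finitely many identifications of the Dynkin diagrams and of the real forms along the mirrors, subject to a finite-dimensional condition at each exceptional orbit.}

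\smallskip
\emph{(3) If $\Sigma$ is the sphere, $\g=\mf{sl}_2(\CC)$ and $\Gamma$ meets a mirror, then $\A$ has a basis with}
\begin{equation}\label{eq:L}
[e_2,e_3]=f_1e_1,\qquad [e_3,e_1]=f_2e_2,\qquad [e_1,e_2]=f_3e_3 .
\end{equation}
\emph{It is determined by the zeros of $f_1f_2f_3$, which are simple, and the set $C$ of real points where the $f_i$ have a common sign (Theorem \ref{thm:sl2}). Table \ref{tab} lists the real algebras that arise in this way from (\ref{eq:serre2}) for a generic orbit of poles and three real exceptional points.}

\begin{table}[ht]
\centering
\caption{Structure constants over $R=\RR[t]$, with exceptional points $t_1<t_2<t_3$ and a generic orbit of poles at $t=\infty$. Only the first row has a Serre normal form.}\label{tab}
\medskip
\begin{tabular}{c|ccc}
$C$ & $f_1$ & $f_2$ & $f_3$\\\hline
$\emptyset$ & $1$ & $-1$ & $(t-t_1)(t-t_2)(t-t_3)$\\
$(t_1,t_2)$ & $t-t_1$ & $t_2-t$ & $t_3-t$\\
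$(t_2,t_3)$ & $t-t_1$ & $t-t_2$ & $t_3-t$\\
$(-\infty,t_1)\cup(t_3,\infty)$ & $t-t_1$ & $t-t_2$ & $t-t_3$
\end{tabular}
\end{table}

For $G=G^+$, statement (1) contains the normal form (\ref{eq:serre2}) of \cite{KLS} and the existence of the normal forms of \cite{Kn}, though not their explicit matrices. That case is also accessible through the theory of parahoric group schemes \cite{Hei,PR,DH}. The contribution of this paper is the case $G\ne G^+$, where new invariants appear and where, in contrast to the complex case, the genus of $\Sigma$ affects whether they suffice (Example \ref{ex:torus}).

Section \ref{sec:pre} sets up the quotient curve and states the results we quote. Section \ref{sec:towards} defines matchings and contains the deformation argument. The theorems are proved in Section \ref{sec:main}. After the Conclusions, an Appendix describes the local isomorphisms.

\section{Preliminaries}\label{sec:pre}

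We assume $G\neq G^+$ throughout. If $G=G^+$, the statements and proofs hold with all reality conditions deleted and with $\CC$ as the ground field.

\subsection{The quotient curve}

Let $\pi:\Sigma\to X=\Sigma/G^+$ be the quotient map, $S=\pi(\Gamma)$ and $X^\circ=X\setminus S$. The group $G/G^+$ acts on $X$ by an anti-holomorphic involution $\tau$. We call $(X,\tau,S)$ the \emph{quotient curve}, and we call an object \emph{real} if it is $\tau$-invariant. The real points of $X$ are the images of the mirrors. The ring $R\otimes\CC$ is the coordinate ring of the affine curve $X^\circ$, so $R$ and the quotient curve determine each other.

The $G^+$-equivariant holomorphic maps $\pi^{-1}(U)\to\g$ are the sections over $U$ of a holomorphic vector bundle $\LL$ on $X$. It has a holomorphic bracket and an antilinear lift of $\tau$, and $\A$ consists of its real meromorphic sections with poles in $S$. Isomorphisms of such bundles are always required to preserve the bracket. An $R$-linear isomorphism $\A\to\A'$ is the same as a real holomorphic isomorphism $\LL\to\LL'$ over $X^\circ$ which is meromorphic at $S$.

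Let $K$ be the fraction field of $R$. The field $\mathcal M(\Sigma)$ of meromorphic functions is Galois over $K$ with group $G$. By Galois descent, $\A_K=\A\otimes_RK$ is a $K$-form of $\g\otimes\mathcal M(\Sigma)$, so it is absolutely simple.

\begin{lem}\label{lem:centroid}
An isomorphism of real Lie algebras $\A\to\A'$ induces an isomorphism of the quotient curves, and is $R$-linear once these are identified. In particular the base Lie algebras are isomorphic.
\end{lem}
\begin{proof}
It suffices to show that $R$ is the ring of all $\RR$-linear maps $\chi:\A\to\A$ with $\chi[a,b]=[\chi a,b]$. For such a map and $r\in R$ we have $[\chi(ra)-r\chi(a),b]=\chi[ra,b]-\chi[a,rb]=0$. The centre is zero, so $\chi$ is $R$-linear. By absolute simplicity of $\A_K$ it is an element of $K$. It preserves the finitely generated module $\A$, so it is integral over $R$ and lies in $R$.
\end{proof}

Let $t$ be a local coordinate at $y\in X$, real if $y$ is real. Choose $p\in\pi^{-1}(y)$, with ramification index $\nu$, and a coordinate $z=t^{1/\nu}$ at $p$. The stabiliser of $p$ is generated by $z\mapsto e^{2\pi i/\nu}z$ and, if $y$ is real, by $z\mapsto\bar z$. Denote their images under $\rho$ by $\gamma=\gamma_y$ and $\sigma=\sigma_y$. Since $\sigma\gamma\sigma=\gamma^{-1}$, the spaces
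\[
\g_q=\ker(\gamma-e^{2\pi iq}),\qquad q\in\mathbb Q,
\]
are $\sigma$-stable. The meromorphic germs of $\LL$ at $y$ are the convergent Laurent series
\begin{equation}\label{eq:series}
a=\sum_q t^qA_q,\qquad A_q\in\g_q .
\end{equation}
Such a germ is holomorphic if $A_q=0$ for $q<0$, and real if $\sigma A_q=A_q$ for all $q$. The real fibres near a real point $y$ are $\g^\sigma$ for $t>0$ and $\g^{\gamma\sigma}$ for $t<0$.

Let $t^qA$ be the leading term of $a$. Comparing lowest order terms in the characteristic polynomial of $\ad a$ gives:
\begin{itemize}
\item[($*$)] $A$ is nilpotent if $a$ is nilpotent, and also if $q<0$ and the characteristic polynomial of $\ad a$ has holomorphic coefficients.
\end{itemize}

\subsection{Behaviour at the poles}

\begin{definition}[Definite algebras]\label{def:definite}
A point $x\in S$ is \emph{definite} if it is real and no eigenspace of $\gamma_x$ contains a nonzero nilpotent element fixed by $\sigma_x$. The algebra $\A$ is \emph{definite} if all points of $S$ are definite, and \emph{indefinite} otherwise.
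\end{definition}

For instance, a real point with $\gamma_x=1$ is definite exactly when $\g^{\sigma_x}$ is compact. Let $\mf a_x$ be the Lie algebra of real meromorphic germs of $\LL$ along $\{x,\tau x\}$. It is absolutely simple over the field $K_x$ of real meromorphic function germs.

\begin{lem}\label{lem:nil}
If $x$ is not definite, every element of $\mf a_x$ is a sum of nilpotent elements of $\mf a_x$. If $x$ is definite, $\mf a_x$ has no nonzero nilpotent element, and $a\in\mf a_x$ is holomorphic if and only if the characteristic polynomial of $\ad a$ is.
\end{lem}
\begin{proof}
The second statement follows from ($*$). Suppose $x$ is not definite. Then $\mf a_x$ contains a nilpotent element $t^qA\ne0$. For real $x$ this is the definition. For other $x$ a germ at $x$ determines a real germ along $\{x,\tau x\}$, and we take for $A$ an eigenvector of $\gamma$ in the nilradical of a $\gamma$-stable Borel subalgebra \cite[Chapter 8]{Kac}.

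The sums of nilpotent elements form a $K_x$-subspace $V$. For nilpotent $n$ it is stable under all $\exp(u\ad n)$, $u\in\RR$, hence under $\ad n$. So $V$ is a subalgebra. The Jacobson--Morozov theorem gives a nontrivial $\ZZ$-grading of $\mf a_x$. The components of nonzero degree lie in $V$, and the subalgebra they generate is an ideal. Hence $V=\mf a_x$.
\end{proof}

\subsection{Two results from the literature}

\begin{thm}[Grothendieck \cite{Gro}]\label{thm:gro}
A holomorphic principal bundle on the Riemann sphere with connected reductive structure group reduces to a maximal torus.
\end{thm}

We use this as follows. A holomorphic bundle $E$ of Lie algebras with fibre $\g$ on the sphere has a holomorphic section $h$ such that $\ad h$ is diagonalisable with integer eigenvalues, and the eigenbundle $E_m$ is a sum of copies of $\mathcal O(m)$. The filtration by $E^m=\bigoplus_{j\ge m}E_j$ depends only on the vector bundle. It is therefore preserved by all holomorphic and anti-holomorphic symmetries of $E$.

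\begin{thm}[Scheiderer \cite{Sch}, see also {\cite[Section 5]{FSS}}]\label{thm:sch}
Let $k$ be a perfect field such that $k(\sqrt{-1})$ has cohomological dimension at most one. A homogeneous space of a connected linear algebraic $k$-group has a $k$-point if it has a point over the real closure of $k$ at each of a dense set of orderings.
\end{thm}

The theorem applies to $k=K$. Its hypothesis holds if a smooth model of the homogeneous space has a real point above all but finitely many real points of $X$. Indeed, the orderings given by the half-branches at these points are dense, and Hensel's lemma gives points over their real closures.

\section{Towards the classification}\label{sec:towards}

In this section $\A$ and $\A'$ have the same base $\g$ and the same quotient curve. Their surfaces and reduction groups may differ. Let $B$ be the finite set of points of $X^\circ$ over which $\pi$ or $\pi'$ ramifies.

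\begin{definition}[Shear]\label{def:shear}
A \emph{shear} at $y$ is a map $c\,t^{\ad h}$, where $c\in\Aut\g$ and $h\in\g_0$ is semisimple with rational eigenvalues, such that
\begin{enumerate}
\item[(a)] $c\,\gamma\, e^{2\pi i\ad h}=\gamma'c$;
\item[(b)] $0\le q+m<1$ whenever $0\le q<1$ and $m$ is an eigenvalue of $\ad h$ on $\g_q$;
\item[(c)] $\sigma h=h$ and $c\sigma=\sigma'c$, if $y$ is real.
\end{enumerate}
\end{definition}

The sections $t^qA$, with $0\le q<1$ and $A$ running through a basis of $\g_q$ consisting of eigenvectors of $\ad h$, form a frame of $\LL$ at $y$. Conditions (a) and (b) say exactly that their images $t^{q+m}cA$ form a frame of $\LL'$. So a shear is a local isomorphism $\LL\to\LL'$, and it is real by (c). In the language of Bruhat--Tits theory it moves a point within its facet.

\begin{definition}[Matching]\label{def:match}
A \emph{matching} of $\A$ with $\A'$ consists of
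\begin{enumerate}
\item[(a)] a locally constant, $\tau$-invariant choice of a connected component $\delta(y)$ of $\Iso(\LL_y,\LL'_y)$, for $y\in X^\circ\setminus B$, and
\item[(b)] a locally constant choice of a connected component $\varepsilon(y)\subset\delta(y)$ of the set of isomorphisms between the real fibres, for real $y\in X^\circ\setminus B$,
\end{enumerate}
such that near each point of $B$ some shear takes its values in these components.
\end{definition}

Here $\delta$ is an identification of the Dynkin diagrams of the fibres, fixed by its value at one point. Likewise $\varepsilon$ is fixed by one value on each real arc or circle. So there are finitely many candidates. The condition at $y\in B$ involves only $\g$, since the shear $c\,t^{\ad h}$ lies in the component of $c$ for $\delta$, and for $\varepsilon$ in the components of
\[
c:\g^\sigma\to\g^{\sigma'}\quad(t>0),\qquad c\,e^{\pi i\ad h}:\g^{\gamma\sigma}\to\g^{\gamma'\sigma'}\quad(t<0).
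\]
No condition is imposed at the poles. The next lemma explains why.

\begin{lem}\label{lem:loop}
A continuous isomorphism $\LL\to\LL'$ over a small circle $|t|=\mathrm{const}$ about $x\in S$ is homotopic to one which extends holomorphically over the punctured disc and is meromorphic at $x$. If $x$ and the isomorphism are real, the homotopy can be chosen real.
\end{lem}
\begin{proof}
Scale the circle to $|t|=1$ and put $t=z^N$, where $N$ is a common multiple of $\nu$ and $\nu'$. Let $D$ be generated by $z\mapsto e^{2\pi i/N}z$ and, if $x$ is real, $z\mapsto\bar z$. It acts on $\g$ in two ways, through $\gamma,\sigma$ and through $\gamma',\sigma'$. The isomorphism is a $D$-equivariant map $\phi$ from $|z|=1$ to $\Aut\g$, which we may assume smooth.

Glue the trivial $\g$-bundle over $z\ne\infty$, with the first action, to the trivial $\g$-bundle over $z\neq0$, with the second, by $\phi(z/|z|)$. Combine the two operators $\db$ by a radial partition of unity. The resulting operator is a $D$-invariant derivation of the bracket, so we obtain a $D$-equivariant holomorphic bundle $E$ of Lie algebras on the sphere.

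Let $h$ be the section given by Theorem \ref{thm:gro}. Every $D$-translate of $h$ preserves the filtration and acts on $E^m/E^{m+1}$ as $m$. So does their average, whose eigenbundles are therefore isomorphic to these quotients. Thus we may assume that $h$ is $D$-invariant.

Let $V_m$ be the space of global sections of the trivial bundle $E_m(-m\cdot\infty)$. Then $V=\bigoplus V_m$ and $V'=\bigoplus z^mV_m$ are $D$-stable Lie algebras, which trivialise $E$ over $z\ne\infty$ and over $z\ne0$ respectively. Evaluation in the two original charts gives equivariant families of isomorphisms $u(z):V\to\g$ for $z\ne\infty$ and $u'(z):V'\to\g$ for $z\ne0$. On the circle
\[
\phi(z)=u'(z)\,\ell(z)\,u(z)^{-1},
\]
where $\ell(z):V\to V'$ is equivariant and is $z^{-m}$ times a constant map on $V_m$. As $\mu$ goes from $1$ to $0$, the loops $u'(z/\mu)\ell(z)u(\mu z)^{-1}$ form an equivariant homotopy from $\phi$ to a Laurent polynomial.
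\end{proof}

Let $\theta$ be a smooth real $(0,1)$-form with values in $\LL$ which vanishes near $B\cup S$. The operator $\db_\theta=\db+\ad\theta$ is a derivation of the bracket. It defines a new holomorphic bundle $\LL_\theta$, equal to $\LL$ near $B\cup S$. Write $\A_\theta$ for its Lie algebra of real meromorphic sections with poles in $S$.

\begin{lem}\label{lem:smooth}
If $\A$ and $\A'$ admit a matching, then $\A'\cong\A_\theta$ over $R$ for some such $\theta$.
\end{lem}
\begin{proof}
We construct a continuous real isomorphism $\phi:\LL\to\LL'$ over $X^\circ$. Choose small disjoint coordinate discs about the points of $B\cup S$, permuted by $\tau$. On the discs about $B$ let $\phi$ be the shears of the matching, chosen conjugate at conjugate points.

Let $W$ be the complement of all the open discs. Triangulate the compact connected surface $W/\tau$ so that the real points form a subcomplex and each triangle lifts to $W$. The components $\varepsilon(y)$ and $\delta(y)$ are path connected. We can therefore extend $\phi$ over the real edges with values in $\varepsilon$, and then over all other edges with values in $\delta$.

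Choose a spanning tree of the dual graph, rooted at a triangle which has an edge on the boundary of a disc about $S$. Discard $\phi$ on the interior of that edge and of the edges crossed by the tree. No real point is affected. Now go through the triangles from the leaves to the root. When a triangle is reached, $\phi$ is defined on exactly two of its edges. The triangle retracts onto them, so $\phi$ extends over it. This defines $\phi$ on $W$.

By Lemma \ref{lem:loop}, $\phi$ extends over the punctured discs about $S$ so as to be meromorphic near $S$. Approximate it by a smooth real isomorphism, unchanged near $B\cup S$. Then $\phi^{-1}\circ\db\circ\phi-\db$ is a real $(0,1)$-form with values in the derivations of the fibres, and it vanishes near $B\cup S$. On its support the fibres are simple, so it equals $\ad\theta$ for a unique $\theta$. The map $\phi$ carries $\A_\theta$ onto $\A'$.
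\end{proof}

The next lemma is the central step. Over $\CC$ it corresponds to the uniformisation theorems of \cite{Har,DS,Hei}. The indefiniteness hypothesis is modelled on the isotropy condition in the classical strong approximation theorem.

\begin{lem}\label{lem:deform}
If $\A$ is indefinite or $\Sigma$ is the sphere, then $\A_\theta\cong\A$ over $R$ for every $\theta$ as above.
\end{lem}
\begin{proof}
It suffices to show that the isomorphism class of $\A_{\mu\theta}$ is locally constant in $\mu\in[0,1]$. Fix $\mu_0$ and put $\eta=\mu_0\theta$.

Let $\Omega^0$ be the Banach space of real sections of $\LL$ of H\"older class $C^{1,1/2}$, and $\Omega^1$ that of real $\LL$-valued $(0,1)$-forms of class $C^{0,1/2}$. For $\xi\in\Omega^0$ and $\zeta\in\Omega^1$ we have $e^{-\ad\xi}\circ\db_\zeta\circ e^{\ad\xi}=\db_{\zeta*\xi}$, where
\begin{equation}\label{eq:gauge}
\zeta*\xi=e^{-\ad\xi}\zeta+\frac{1-e^{-\ad\xi}}{\ad\xi}\,\db\xi .
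\end{equation}
This identity uses only that $\db$ is a derivation, so it holds at the branch points too. The right hand side is a smooth function of $(\zeta,\xi)$, and its derivative in $\xi$ at $(\eta,0)$ is $\db_\eta:\Omega^0\to\Omega^1$. By Dolbeault's theorem this operator is Fredholm, and its cokernel $Q$ is the real part of $H^1(X,\LL_\eta)$.

\emph{Case 1: some $x\in S$ is not definite.} For large $n$ the group $H^1(X,\LL_\eta(nx+n\tau x))$ vanishes. Hence $H^1(X,\LL_\eta)$ is spanned by the classes of forms $a\,\db\chi$, where $a$ is a meromorphic germ along $\{x,\tau x\}$ and $\chi$ is a real-valued $\tau$-invariant cut-off function, equal to $1$ near these points. The class does not depend on $\chi$. Averaging over $\tau$ and using Lemma \ref{lem:nil}, we find nilpotent $n_1,\dots,n_k\in\mf a_x$ such that the forms $n_j\db\chi$ span $Q$. Take the support of $\chi$ so small that $\eta$ vanishes near it, the $n_j$ are defined on it, and it contains no further point of $B\cup S$ and no further pole of the $n_j$. For $u\in\RR^k$ put
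\[
g_u=\prod_{j=1}^k\exp(u_j\chi\ad n_j).
\]
This is a smooth real automorphism of $\LL$ over $X^\circ$. Because the $n_j$ are nilpotent, $g_u$ and its inverse are meromorphic near $S$. By (\ref{eq:gauge}), $g_u^{-1}\circ\db_\eta\circ g_u=\db_{\eta+b(u)}$. Here $b(u)$ is a polynomial in $u$ whose coefficients are smooth forms supported in the support of $\db\chi$, and $b(u)=\sum u_jn_j\db\chi+O(|u|^2)$. Thus $\A_{\eta+b(u)}\cong\A_\eta$ for all $u$.

\emph{Case 2: $\A$ is definite and $\Sigma$ is the sphere.} We show that $Q=0$, and put $k=0$ and $b=0$. The operator $\db+\ad\pi^*\eta$ makes $\Sigma\times\g$ into a $G$-equivariant holomorphic bundle $E$ with $\LL_\eta=(\pi_*E)^{G^+}$. Suppose $E$ is not trivial. The eigenvalues of $\ad h$ in Theorem \ref{thm:gro} are symmetric about zero, so $E^1$ is a nonzero $G$-stable subbundle, and it consists of nilpotent elements. By Galois descent it has a nonzero $G$-invariant meromorphic section. Since $\eta$ vanishes near $S$, the germ of this section at $x\in S$ is a nonzero nilpotent element of $\mf a_x$. This contradicts Lemma \ref{lem:nil}. So $E$ is trivial, and $H^1(X,\LL_\eta)=H^1(\Sigma,E)^{G^+}=0$.

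In both cases the map $\Omega^0\times\RR^k\to\Omega^1$, $(\xi,u)\mapsto(\eta+b(u))*\xi$, has surjective derivative at the origin. By the implicit function theorem its image contains a neighbourhood of $\eta$. For $\mu$ near $\mu_0$ we can thus write $\mu\theta=(\eta+b(u))*\xi$. Then $e^{\ad\xi}$ is a real isomorphism $\LL_{\mu\theta}\to\LL_{\eta+b(u)}$ over $X$. It is $C^1$ and intertwines the two operators $\db$, so it is holomorphic. Hence $\A_{\mu\theta}\cong\A_{\eta+b(u)}\cong\A_\eta$.
\end{proof}

\section{Automorphic Lie Algebras with anti-holomorphic symmetry}\label{sec:main}

\subsection{A normal form over the reals}

Let $\Delta$ be the set of nodes of the Dynkin diagram of $\g$. For $J\subset\Delta$ let $P_J$ be the variety of parabolic subalgebras whose Levi factor has simple roots $\Delta\setminus J$. The group $G$ permutes these varieties, and this defines its action on $\Delta$. A conjugation of $\g$ which stabilises $J$ has a fixed point in $P_J$ if and only if all nodes of $J$ are white in its Satake diagram \cite{BT}. It is split if and only if it acts trivially on $\Delta$ and all nodes are white.

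Let $\Delta_w$ be the set of nodes that are white for $\rho(s)$ for every reflection $s\in G$. This set is $G$-stable. The \emph{split rank} of $\A$ is the largest dimension of an abelian real subalgebra whose adjoint action on $\A$ is diagonalisable over $\RR$.

\begin{prop}\label{prop:rank}
The split rank of $\A$ is the number of $G$-orbits in $\Delta_w$.
\end{prop}
\begin{proof}
Let $\mf t$ be such a subalgebra. As $\A$ spans $\g\otimes\mathcal M(\Sigma)$, the values $\mf t(p)$, $p\notin\Gamma$, act diagonalisably on $\g$, with real weights independent of $p$. Choose $h\in\mf t$ on which no nonzero weight vanishes. The nonnegative eigenspaces of $\ad h(p)$ form an equivariant family of parabolic subalgebras, in $P_J$ say. So $J$ is $G$-stable, and evaluation on the mirrors gives $J\subset\Delta_w$. For $a\in\mf t$ the element $a(p)$ is central in the Levi factor, so it is determined by the values on it of the simple roots in $J$. These values are real and independent of $p$, and by equivariance they are constant on $G$-orbits in $J$. Hence $\dim\mf t\le|\Delta_w/G|$.

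Now let $J=\Delta_w$. The equivariant rational maps $\Sigma\to P_J$ are the $K$-points of a twisted form of $P_J$, which is homogeneous under the identity component of $\Aut\A_K$. Its fibre over an unramified real point is $P_J$ with the real structure $\rho(s)$ of a reflection, and this has a real point. By Theorem \ref{thm:sch} there is an equivariant rational map $p\mapsto\mf p(p)$. It is defined everywhere because $P_J$ is projective.

Let $\mf u\subset\mf p$ be the bundle of nilradicals. For each orbit $O\subset J$ the bundle $\mf p/\mf u$ has a canonical central section $\varpi_O$, on which the simple roots in $O$ are $1$ and the others are $0$. It is $G$-invariant. Since $\Sigma\setminus\Gamma$ is affine, $\sum_O\varpi_O$ lifts to an algebraic section of $\mf p$ over it. Averaging over $G$ gives a lift $h\in\A$. The operator $\ad h(p)$ acts by distinct integers on the successive quotients of the filtration of $\g$ defined by $\mf p(p)$. So it is diagonalisable, and its kernel is a Levi factor of $\mf p(p)$. These kernels form an equivariant bundle isomorphic to $\mf p/\mf u$, in which the $\varpi_O$ lift to commuting, linearly independent elements $h_O\in\A$. Each $h_O(p)$ is conjugate to a fixed sum of fundamental coweights. Thus $\ad h_O$ satisfies a polynomial with distinct integer roots, and the $h_O$ span the required subalgebra.
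\end{proof}

As in \cite{KLS}, a \emph{Serre normal form} is an $R$-basis $\{h_i,e_\alpha\}$ of $\A$, indexed by the nodes and the roots of $\g$, with $[h_i,h_j]=0$ and $[h_i,e_\alpha]=\langle\alpha,\alpha_i^\vee\rangle e_\alpha$. Let $N_{\alpha\beta}$ be the structure constants of a Chevalley basis of $\g$, and write $h_\alpha$ for the coroot of $\alpha$ as an integer combination of the $h_i$.

Suppose that $G$ acts trivially on $\Delta$, so that each $\gamma_y$ is inner. Choose any element of the standard maximal torus which is conjugate to $\gamma_y$ by an inner automorphism, for instance the one given by Kac coordinates. Write its eigenvalue on the root $\alpha$ as $e^{2\pi iq_y(\alpha)}$ with $0\le q_y(\alpha)<1$, and put $q_y(0)=0$ and
\[
\omega_y(\alpha,\beta)=q_y(\alpha)+q_y(\beta)-q_y(\alpha+\beta)\in\{0,1\}.
\]
Cocycles of this kind describe the complex algebras in \cite{DKL,Kn}. Below, $y$ runs through representatives of $X^\circ/\tau$, that is, through the maximal ideals of $R$.

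\begin{thm}\label{thm:nf}
Let $R$ be a principal ideal domain, and let $F_y$ generate the maximal ideal of $y$. Then $\A$ has a Serre normal form if and only if $G$ acts trivially on $\Delta$ and $\rho(s)$ is split for every reflection $s$. In that case there is one with
\begin{equation}\label{eq:nf}
[e_\alpha,e_\beta]=N_{\alpha\beta}\prod_yF_y^{\omega_y(\alpha,\beta)}\,e_{\alpha+\beta},\qquad
[e_\alpha,e_{-\alpha}]=\prod_yF_y^{\omega_y(\alpha,-\alpha)}\,h_\alpha ,
\end{equation}
where $\alpha+\beta$ is a root, and with all other brackets $[e_\alpha,e_\beta]$ zero.
\end{thm}
\begin{proof}
By Proposition \ref{prop:rank} the condition says that the split rank is $|\Delta|$, so it is necessary. Assume that it holds. The proof of the proposition gives an equivariant family $\mf p$ of Borel subalgebras, and coroots $h_i\in\A$ whose values at each $p\notin\Gamma$ form a basis of a Cartan subalgebra of $\mf p(p)$. The $h_i$ span a split Cartan subalgebra of $\A_K$, and they form an $R$-basis of its intersection with $\A$. Complete them to a Chevalley basis $\{h_i,x_\alpha\}$ of $\A_K$.

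Let $p$ lie above $y$. Near $p$ the map $x_\alpha$ is $t^{v_y(\alpha)}$ times a nonvanishing holomorphic root vector, for some $v_y(\alpha)\in\mathbb Q$. The Chevalley relations give $v_y(-\alpha)=-v_y(\alpha)$ and $v_y(\alpha+\beta)=v_y(\alpha)+v_y(\beta)$. The $\alpha$-eigenspace of $\A$ is therefore generated by
\[
e_\alpha=x_\alpha\prod_yF_y^{-\lfloor v_y(\alpha)\rfloor}.
\]
This gives (\ref{eq:nf}), with the fractional part of $v_y$ in the place of $q_y$. By (\ref{eq:series}), $\gamma_y$ fixes the $h_i(p)$ and acts on the $\alpha$-root space at $p$ as $e^{2\pi iv_y(\alpha)}$. Conjugate elements of a maximal torus are conjugate under the Weyl group. So this fractional part agrees with the chosen $q_y$ up to an element $w_y$ of the Weyl group.

It remains to remove the $w_y$. The fractional part of $v_y$ depends only on $\mf p(p)$, because on simple roots it is read off from the action of $\gamma_y$ on $\mf u(p)/[\mf u(p),\mf u(p)]$. For each branch point $y$, one of the Borel subalgebras of $\A_K$ containing the $h_i$ thus gives the chosen $q_y$. The flag variety of the split algebra $\A_K$ is smooth and $K$-rational, so it satisfies weak approximation. Hence there is a single $K$-point which takes, above each branch point, the same value as the Borel subalgebra chosen for that point. Repeat the construction with this point as $\mf p$.
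\end{proof}

On the sphere the ring $R$ is principal unless $G$ has reflections and $\Gamma$ avoids their mirrors. For $\g=\mf{sl}_2$ formula (\ref{eq:nf}) is (\ref{eq:serre2}), with $f$ the product of the $F_y$ for which $\gamma_y\neq1$. If $R$ is not principal, the same proof gives a root space decomposition into invertible modules. One cannot ask for more, as the next example shows.

\begin{example}
In the dihedral actions of \cite{KLS} the rotations act by unitary diagonal matrices and $\lambda\mapsto1/\lambda$ by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Adjoin $\lambda\mapsto\bar\lambda$, acting by entrywise conjugation. Every reflection then acts as $A\mapsto M\bar AM^{-1}$ with $M\bar M=1$, which is split. So (\ref{eq:serre2}) holds over the reals if $\Gamma$ meets a mirror.

If $\Gamma$ avoids the mirrors, the bracket identifies $\Lambda^3\A\cong\A_\alpha\otimes\A_{-\alpha}$ with the product of the ideals of the three real branch points. A generator of this ideal would change sign exactly three times on the real circle. Hence $\A$ is not even a free module.
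\end{example}

\subsection{The isomorphism theorem}

\begin{thm}\label{thm:iso}
Let $\A$ and $\A'$ be Automorphic Lie Algebras with base $\g$, defined on surfaces $\Sigma$ and $\Sigma'$.
\begin{enumerate}
\item[(i)] Suppose that $\Sigma$ is the sphere or that $\A$ is indefinite. Then $\A\cong\A'$ as real Lie algebras if and only if they admit a matching for some identification of their quotient curves.
\item[(ii)] Suppose that $\A$ is definite. Then $\A\cong\A'$ if and only if, for some identification of the quotient curves, $\LL$ and $\LL'$ are isomorphic as real bundles of Lie algebras over the whole of $X$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{lem:centroid} an isomorphism identifies the quotient curves and gives a real isomorphism $\phi:\LL\to\LL'$ over $X^\circ$, meromorphic at $S$.

(i) The components containing the values of $\phi$ define $\delta$ and $\varepsilon$. They form a matching by Proposition \ref{prop:local}. The converse is Lemma \ref{lem:smooth} followed by Lemma \ref{lem:deform}.

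(ii) For $x\in S$ the map $\phi$ identifies $\mf a_x$ with $\mf a'_x$ and preserves characteristic polynomials. By Lemma \ref{lem:nil}, $x$ is definite for $\A'$ too, and $\phi$ identifies the holomorphic germs. So $\phi$ extends over $S$. The converse is clear.
\end{proof}

\begin{cor}
Let $\g$ be of type $G_2$, $F_4$ or $E_8$, and assume the hypothesis of (i). Then $\A\cong\A'$ if and only if the quotient curves can be identified so that the real fibres outside $B$ are isomorphic and a shear exists at every point of $B$.
\end{cor}
\begin{proof}
The group $\Aut\g$ is connected and simply connected, so by \'E.~Cartan's theorem the automorphism group of each real form is connected. There is thus only one choice of $\delta$ and $\varepsilon$.
\end{proof}

\begin{example}[The hypothesis in (i) is needed]\label{ex:torus}
Let $\g=\mf{sl}_2(\CC)$ and $\Sigma=\CC/(\ZZ+i\ZZ)$. Let $G$ be generated by $z\mapsto\bar z$, acting by the conjugation of $\mf{su}_2$. Let $\Sigma'=\CC/(2\ZZ+i\ZZ)$, and let $G'$ have the additional generator $z\mapsto z+1$, acting by $\Ad\diag(1,-1)$. In both cases $X=\Sigma$, and we take $S=\{0\}$. Then $B$ is empty and all real fibres are $\mf{su}_2$, whose automorphism group is connected. So a matching exists.

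However, $\A$ is definite. The real holomorphic sections of $\LL$ and $\LL'$ over $X$ are the invariant constants, which form spaces of dimension $3$ and $1$. By (ii) the algebras are not isomorphic.
\end{example}

\subsection{The base Lie algebra $\mf{sl}_2$}

Write $L(f_1,f_2,f_3)$ for the Lie algebra (\ref{eq:L}). Its Killing form is $-2\diag(f_2f_3,f_3f_1,f_1f_2)$. At a real point where no $f_i$ vanishes, the fibre is $\mf{su}_2$ if the $f_i$ have a common sign. Otherwise it is $\mf{sl}_2(\RR)$, and the basis vector of negative norm is the $e_i$ for which $f_i$ differs in sign from the other two. The vectors of negative norm in $\mf{sl}_2(\RR)$ form two half-cones. The two components of $\Aut\mf{sl}_2(\RR)$ preserve and exchange them respectively. Changing the signs of two of the $e_i$ is always an automorphism. Finally, (\ref{eq:serre2}) is $L(1,-1,f)$ in the basis $-\frac12(e_++e_-)$, $-\frac12(e_+-e_-)$, $-\frac12e_0$.

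For $\g=\mf{sl}_2(\CC)$ we attach three invariants to $\A$:
\begin{itemize}
\item the set $Z$ of points $y\in X^\circ$ with $\gamma_y\ne1$;
\item the set $C$ of real points of $X^\circ$ whose real fibre is $\mf{su}_2$;
\item for each circle of real points in $X^\circ$ disjoint from $Z\cup C$, a sign which records whether the half-cones are exchanged on going round it.
\end{itemize}

\begin{thm}\label{thm:sl2}
Let $\g=\mf{sl}_2(\CC)$, and suppose that $\Sigma$ is the sphere or that $\A$ is indefinite. Then $\A\cong\A'$ if and only if some isomorphism of the quotient curves preserves $Z$, $C$ and the signs.

If $\Sigma$ is the sphere and $\Gamma$ meets a mirror, there are $f_1,f_2,f_3\in R$ whose product has simple zeros at $Z$ and no others in $X^\circ$, and which have a common sign exactly on $C$. For every such triple, $\A\cong L(f_1,f_2,f_3)$.
\end{thm}
\begin{proof}
Near a point outside $Z$ the bundle $\LL$ and its real structure are constant. Let $y\in Z$. There is a standard triple $H,E_+,E_-$ with $\g_0=\CC H$, $E_+\in\g_q$, $E_-\in\g_{1-q}$ and $0<q<1$. The frame $H,t^qE_+,t^{1-q}E_-$ satisfies (\ref{eq:serre2}) with $f=t$. So $Z$ is the set where the fibre is not simple, the three invariants are preserved by isomorphisms, and there is only one local form at non-real points of $Z$.

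If $y\in Z$ is real, then $\sigma H=\pm H$. If $\sigma H=H$, we rescale $E_\pm$ to be fixed by $\sigma$, and the local form is $L(1,-1,t)$. Both sides of $y$ are then split, with negative vectors $e_2$ for $t>0$ and $e_1$ for $t<0$.

If $\sigma H=-H$, then $\sigma$ exchanges the lines $\CC E_\pm$, which forces $q=\frac12$. Put $e_3=iH/2$, take $0\ne A_1\in\g_{1/2}$ fixed by $\sigma$, and put $A_2=[e_3,A_1]$. Then $[A_2,e_3]=A_1$, and after scaling $[A_1,A_2]=\pm e_3$. The frame $t^{1/2}A_1,t^{1/2}A_2,e_3$ gives the local form $L(1,1,\pm t)$. One side is compact, and the other is split with negative vector $e_3$.

The local form is therefore determined by $C$. In each case the sign changes of two basis vectors exchange the half-cones on the split sides independently. Suppose now that the invariants of $\A$ and $\A'$ agree. There is only one choice of $\delta$. On each component of the real locus of $X^\circ\setminus Z$ we can choose $\varepsilon$, using the equality of signs if it is a split circle. By the above, this choice is realised by a local isomorphism at every point of $B$, hence by a shear (Proposition \ref{prop:local}). Theorem \ref{thm:iso} gives $\A\cong\A'$.

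For the second part put a real point of $S$ at $t=\infty$. Start at $t=-\infty$ with the triple $(1,1,1)$ or $(1,1,-1)$, according to the fibre there, and move to the right. At each real $y\in Z$ multiply one $f_i$ by $y-t$. One change of sign can lead from compact to split, from split to compact, or from split to split, and these are the only transitions that occur at $Z$. Do the same at each real $y\in S$ where the type changes, noting that $y-t$ is then a unit. Finally multiply $f_3$ by the positive quadratics that vanish at the non-real points of $Z$. This gives a triple as required.

There are no real circles in $X^\circ$, so it remains to see that $L(f_1,f_2,f_3)$ is an Automorphic Lie Algebra. Let $r_1^2=f_2f_3$, $r_2^2=f_3f_1$ and $r_3=r_1r_2/f_3$. Let $\Sigma'$ be the Riemann surface of the field $K(i,r_1,r_2)$, and $G'$ the Galois group of this field over $K$. Take a basis of $\g$ with $[A_1,A_2]=A_3$ and its cyclic permutations. Let $g\in G'$ act on $A_j$ by the sign by which it acts on $r_j$, extended linearly or antilinearly as appropriate. Each $r_j^2$ is squarefree in $R$, so the invariants without poles over $X^\circ$ have the basis $e_j=r_jA_j$. This basis satisfies (\ref{eq:L}).
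\end{proof}

\begin{example}[Table \ref{tab}]
Let $\Sigma$ be the sphere, $\Gamma$ a single orbit on a mirror with $\gamma_\infty=1$, and $Z=\{t_1,t_2,t_3\}\subset\RR$. These points cut the real circle into three pairwise adjacent arcs, so at most one arc is compact. This gives the four rows of the table, which are distinct over $R$. All four occur with $G^+=\DD_2$. Indeed, for $f_j=\pm(t-t_j)$ the surface $\Sigma'$ in the last proof is a sphere, and the first row is isomorphic to $L(t-t_1,t_2-t,t-t_3)$.

In the last row the Killing norm of every nonzero element is a polynomial of degree at least two. That algebra has no nonzero element with constant eigenvalues, although its complexification has the normal form (\ref{eq:serre2}).
\end{example}

\begin{example}[Local forms do not suffice]
Let $G$ be generated by $\lambda\mapsto-\lambda$ and $\lambda\mapsto1/\bar\lambda$, and let $\Gamma$ avoid the unit circle. Let the first generator act by $\Ad\diag(1,-1)$, and the second by the conjugation of either $\mf{sl}_2(\RR)$ or $\mf{su}_{1,1}$. The two algebras have the same $Z$, and $C=\emptyset$ for both. But $\Ad\diag(1,-1)$ exchanges the half-cones of $\mf{sl}_2(\RR)$ and preserves those of $\mf{su}_{1,1}$. So the algebras are locally isomorphic everywhere and not isomorphic.
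\end{example}

\section{Conclusions}

The dihedral normal form of \cite{KLS} is a case of a theorem about all finite reduction groups, anti-holomorphic elements included, and all simple base Lie algebras. The part of a Cartan subalgebra that survives over the reals is read off from the Satake diagrams of the reflections (Proposition \ref{prop:rank}). When all of it survives and $R$ is principal, the brackets are those of Theorem \ref{thm:nf}.

The classification does not require a normal form. On the sphere the group and its action matter only through the data of a matching (Theorem \ref{thm:iso}). In higher genus the same holds for indefinite algebras. For definite algebras in higher genus we have reduced the problem to the isomorphism of bundles on the complete curve, and we have not listed those bundles. Apart from $\mf{sl}_2$, we have also not given explicit structure constants for the algebras without a Serre normal form.

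\appendix
\section{Local isomorphisms}

\begin{prop}\label{prop:local}
Let $\phi$ be a germ at $y$ of a holomorphic isomorphism $\LL\to\LL'$, real if $y$ is real. Then there is a shear which near $y$ lies in the same components $\delta$ and $\varepsilon$ as $\phi$.
\end{prop}
\begin{proof}
Regard $\phi$ as a meromorphic function of $z=t^{1/N}$ with values in $\Aut\g$, where $N$ is a common multiple of $\nu$ and $\nu'$. Let $\Lambda$ and $\Lambda'$ be the spaces of holomorphic germs of $\LL$ and $\LL'$ at $y$. The derivation $d=t\,\mathrm d/\mathrm dt$ preserves both. Derivations of $\g$ are inner, so
\[
\nabla=\phi^{-1}\circ d\circ\phi=d+\ad a
\]
for a meromorphic germ $a$ with $[a,\Lambda]\subset\Lambda$. It is real if $y$ is real.

We claim that $a\in\Lambda$. Otherwise its leading term $t^qA$ has $q<0$, and $A$ is nilpotent by ($*$). Then $A=[H,A]$ for some $H\in\g$, and on taking eigencomponents for $\gamma$ we may assume $H\in\g_0\subset\Lambda$. But then $[H,a]\notin\Lambda$, a contradiction. Let $h\in\g_0$ be the constant term of $a$.

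Let $\Lambda^+\subset\Lambda$ consist of the series without constant term. These are the germs whose Killing pairing with every element of $\Lambda$ vanishes at $y$, so $\phi\Lambda^+=\Lambda'^+$. On $\Lambda^+/t^n\Lambda^+$ the operator $\nabla$ is block triangular, with diagonal blocks $q+\ad h$ on $\g_q$ for $0<q\le n$. It is conjugate to $d$ on $\Lambda'^+/t^n\Lambda'^+$, which has positive eigenvalues. Hence $q+\ad h$ is invertible on $\g_q$ for every $q>0$.

Let $t^qA$ be the lowest nonconstant term of $a$, and let $Y\in\g_q$. Replacing $\nabla$ by $e^{-t^q\ad Y}\nabla e^{t^q\ad Y}$ changes $A$ to $A+(q+\ad h)Y$ and affects no lower term. So a unique $Y$ removes this term, and $\sigma Y=Y$ if $y$ is real. By induction there is a formal automorphism $k=1+O(z)$ of $\LL$, real if $y$ is real, with $k^{-1}\nabla k=d+\ad h$. It satisfies
\[
t\frac{\mathrm dk}{\mathrm dt}=k\ad h-(\ad a)k .
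\]
This system has a singularity of the first kind at $z=0$, so $k$ converges \cite[Chapter 4]{CL}.

The local isomorphism $\psi=\phi k$ satisfies $t\,\mathrm d\psi/\mathrm dt=\psi\ad h$. Therefore $\psi=c\,t^{\ad h}$ for a constant $c\in\Aut\g$. As $\psi$ is single-valued in $z$, the element $h$ is semisimple with rational eigenvalues. Conditions (a) and (b) of Definition \ref{def:shear} hold because $\psi$ maps $\Lambda$ onto $\Lambda'$, and (c) holds because $a$ and $\psi$ are real. Finally $\phi(z)k(\mu z)$, $0\le\mu\le1$, is a homotopy from $\phi$ to $\psi$ through local isomorphisms, which are real if $y$ is real.
\end{proof}

\end{document}
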